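\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assA}{Assumption (A)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Linearity of the Best Predictor for Non-Gaussian\\ and Heavy-Tailed Moving Averages}
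\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when the best predictor of a two-sided moving average of i.i.d.\ non-Gaussian noise is linear in the observed past. If the variance is finite and the linear prediction error is not zero, this happens exactly when the filter is minimum phase. This settles a problem going back to Rosenblatt, without higher moments and without restrictions on the filter. For heavy-tailed noise with a finite mean, and filters with the usual summability, exactly one further family appears: semistable noise combined with a single anticipative autoregressive factor $1-\rho z^{-d}$. For ARMA processes the classification requires nothing beyond a finite mean. The proofs use the joint characteristic function of the process to separate the translates of the kernel, as Ljungdahl and Podolskij did in order to identify stable moving averages. The main tool is an analogue of Kanter's theorem in which the power function is replaced by the logarithmic derivative of a general characteristic function. We also treat longer horizons and interpolation.
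\end{abstract}

\section{Introduction}

Outside the Gaussian case, the conditional expectation of a moving average given its past need not agree with the best linear predictor. The gap between the two has been studied for several decades. The papers \cite{Kan79,SSW} bound the possible gain from non-linear prediction, and \cite{BH} develops methods to compute it. There are two standard situations with no gap. One is Gaussian noise. The other is a \emph{minimum phase} filter, for which the past of the process and the past of the noise span the same linear space. Rosenblatt \cite{Ros93,Ros95,Ros00} studied the converse question: \emph{does a linear best predictor force the noise to be Gaussian or the filter to be minimum phase?} The question also matters in econometrics, where invertibility is tested by checking whether the linear innovations are martingale differences \cite{CCE}.

The answers obtained so far concern rational filters. Rosenblatt \cite{Ros93} treated the time-reversed AR(1) process. In \cite{Ros95} he proved the converse for autoregressions under auxiliary assumptions and with all moments finite; see also \cite[Chapter~5]{Ros00}. Cambanis and Fakhre-Zakeri \cite{CF96} needed only a finite variance, but considered only purely anticipative autoregressions. Chen, Choi and Escanciano \cite{CCE} treat non-invertible vector ARMA models under additional regularity conditions. With infinite variance the converse is false. The time-reversed AR(1) process has a linear predictor precisely for semistable noise \cite{CF94}, and stable autoregressions with one anticipative root have since become models for speculative bubbles \cite{GZ,FZ}. To our knowledge, the question has remained open for general filters with finite variance, and the list of exceptions has not been known even for heavy-tailed ARMA processes.

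We resolve both points for scalar processes. First, Rosenblatt's converse holds for every square summable filter with non-zero linear prediction error, and for every noise with finite variance (Corollary~\ref{cor:L2}). Secondly, with heavy tails every exception is an anticipative semistable autoregression with a single lag, followed by a minimum phase filter (Theorems~\ref{thm:main} and~\ref{thm:arma}). Finally, the method gives a criterion at every horizon for a large class of filters, including all causal ones (Theorem~\ref{thm:horizon}).

The processes under study are
\begin{equation}\label{eq:MA}
 X_t=\sum_{j\in\Z}a_j\eps_{t-j},\qquad t\in\Z,
\end{equation}
where $(\eps_t)$ is i.i.d.\ with characteristic function $\phi$. Writing $\psi=\log\phi$ near the origin, we have for small $u$
\begin{equation}\label{eq:joint}
 \log\E\Big[\exp\Big(\ii\sum_{k=0}^{m-1}u_kX_{-k}\Big)\Big]
 =\sum_{j\in\Z}\psi\Big(\sum_{k=0}^{m-1}u_ka_{j-k}\Big).
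\end{equation}
Our starting point is the idea of Ljungdahl and Podolskij \cite{LP}. They observe that the marginal law of a stable moving average reveals only a norm of the kernel, whereas the joint characteristic function of a block of observations can identify the kernel itself. The reason is the following result.

\begin{theorem}[Kanter \cite{Kan73}]\label{thm:kanter}
Let $\beta>0$ not be an even integer and let $g_1,g_2\in L^\beta(\R)$ be real. Suppose that each finite linear combination of translates of $g_1$ has the same $L^\beta$-norm as the corresponding combination for $g_2$. Then $g_1$ or $-g_1$ is almost everywhere a translate of $g_2$.
\end{theorem}

We apply this idea to prediction. If the prediction error is a linear form $\sum_jc_j\eps_{-j}$, then a classical differentiation argument (cf.\ \cite{KLR}) gives the companion of \eqref{eq:joint},
\begin{equation}\label{eq:key}
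 \sum_{j\in\Z}c_j\,\psi'\Big(\sum_{k=0}^{m-1}u_ka_{j-k}\Big)=0 .
\end{equation}
For $m=1$ all terms are functions of the same variable and may cancel. For longer blocks they are ridge functions with different directions, and Theorem~\ref{thm:kanter} suggests that they can cancel only if $\psi$ is a polynomial. Kanter's theorem itself does not apply, since $\psi$ is unknown, has no homogeneity, has only one derivative and is defined only near the origin. We prove the required substitute in Theorem~\ref{thm:reg}. An expansion in circular harmonics isolates one term of \eqref{eq:key} up to a polynomial and a small remainder. The remainder consists of dilations of the same function $\psi'$, so it can be removed by a contraction argument.

Section~\ref{sec:main} contains the assumptions and the main results. Section~\ref{sec:ex} works through three examples. The proofs are given in Appendix~\ref{sec:proofs}.

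\section{The setting and main results}\label{sec:main}

\subsection{The model and assumptions}

Throughout, the variables $\eps_t$ are real, i.i.d., integrable, centred and not almost surely zero. We write $\ell^p=\ell^p(\Z)$, and all $\sigma$-fields are completed.

\begin{assA}
There are $p\in[1,2]$ and $K<\infty$ such that:
\begin{enumerate}[label=(\arabic*),topsep=2pt]
\item $\E[\min(|s\eps_0|,|s\eps_0|^2)]\le K|s|^p$ for all $s\in\R$.
\item The kernel $a$ is a non-zero element of $\ell^p$.
\end{enumerate}
\end{assA}

\noindent Under (A)(1) the formula $I(c)=\sum_jc_j\eps_{-j}$ defines a bounded and injective linear map $I:\ell^p\to L^1$; see Lemma~\ref{lem:norms}. With the shift $(Sc)_j=c_{j-1}$ we have $X_t=I(S^{-t}a)$. Put
\[
 \F_t=\sigma(X_s:s\le t),\qquad
 V(a)=\overline{\operatorname{span}}\,\{S^ka:k\ge0\}\subseteq\ell^p,\qquad
 \cH_0=I(V(a)).
\]
Thus $\cH_0$ is the linear past of $X$. We call the $h$-step predictor \emph{linear} if $\E[X_h\mid\F_0]\in\cH_0$. We call $X$ \emph{minimum phase} if
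\[
 V(a)=\{c\in\ell^p:c_j=0\text{ for }j<\tau\}\qquad\text{for some }\tau\in\Z .
\]
The shift $\tau$ has to be allowed, since the dating of the noise is arbitrary.

\begin{remark}\label{rem:A}\leavevmode
\begin{enumerate}[label=(\roman*),topsep=2pt]
\item Condition (A)(1) holds if $\E|\eps_0|^p<\infty$, because $\min(x,x^2)\le x^p$ for $x\ge0$. In particular it always holds for $p=1$. For $p=2$ it is equivalent to a finite variance. For $1<p<2$, integrating the tail shows that $\Prob(|\eps_0|>x)=O(x^{-p})$ is sufficient.
\item Suppose that $p=2$, or that $1<p<2$ and $\Prob(|\eps_0|>x)\asymp x^{-p}$, as is the case for $p$-stable noise. Then $\E|I(c)|\asymp\|c\|_p$ by Lemma~\ref{lem:norms}. Hence $a\in\ell^p$ is necessary for \eqref{eq:MA} to converge in $L^1$, and $\cH_0$ is the whole $L^1$-closed span of the past. For such noise our results involve no loss of generality.
\item In all cases $\cH_0$ contains every series $\sum_{k\ge0}\pi_kX_{-k}$ with summable coefficients.
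\end{enumerate}
\end{remark}

\begin{example}[Finite variance]\label{ex:L2}
Let $p=2$ and $\hat a(z)=\sum_ja_jz^j$ for $|z|=1$. By the Kolmogorov--Szeg\H{o} theorem \cite[Section~5.8]{BD}, $X_1\notin\cH_0$ if and only if
\begin{equation}\label{eq:szego}
 \int_{-\pi}^{\pi}\log|\hat a(\e^{\ii\omega})|\dd\omega>-\infty,
\end{equation}
and then $X_h\notin\cH_0$ for all $h\ge1$. If $\hat a$ belongs to the Hardy space $H^2$ and has inner factor $U$, then Beurling's theorem \cite[Chapter~7]{Dur} says that $V(a)$ consists of the real sequences $c$ with $\hat c\in UH^2$. Thus $X$ is minimum phase if and only if $z^{-\tau}\hat a(z)$ is outer for some $\tau\in\Z$.
\end{example}

\begin{example}[Anticipative semistable autoregression]\label{ex:Z}
For an integer $d\ge1$ and $0<|\rho|<1$ let
\begin{equation}\label{eq:Z}
 Z_t=\sum_{k\ge0}\rho^k\eps_{t+kd},\qquad\text{so that}\qquad Z_t=\rho Z_{t+d}+\eps_t .
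\end{equation}
This process is not minimum phase. We call the noise \emph{$(\alpha,\rho)$-semistable} if $1<\alpha<2$, $\phi$ has no zeros, and
\[
 \psi(\rho s)=|\rho|^\alpha\psi(s)\qquad\text{for all }s\in\R .
\]
Symmetric $\alpha$-stable noise has this property for every $\rho$. For $(\alpha,\rho)$-semistable noise,
\begin{equation}\label{eq:Zpred}
 \E[Z_t\mid Z_s,\ s<t]=\gamma Z_{t-d},\qquad \gamma=|\rho|^\alpha/\rho .
\end{equation}
For $d=1$ this is due to \cite{CF94}. We include the short verification in Section~\ref{sec:mds}.
\end{example}

\subsection{Characterization of linear predictors}

For Gaussian noise the best predictor is always the $L^2$-projection onto the linear past, so we leave that case aside. Our main result says that Example~\ref{ex:Z} is the only source of exceptions.

\begin{theorem}\label{thm:main}
Suppose that Assumption~(A) holds and that the noise is not Gaussian. The one-step predictor of $X$ is linear if and only if one of the following holds.
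\begin{enumerate}[label=\textup{(\roman*)},topsep=2pt]
\item $X_1\in\cH_0$.
\item $X$ is minimum phase.
\item For some $\alpha$, $\rho$ and $d\ge1$, the noise is $(\alpha,\rho)$-semistable and the moving average $(X_t-\rho X_{t+d})_{t\in\Z}$ is minimum phase.
\end{enumerate}
\end{theorem}

\noindent Case (iii) cannot occur with a finite variance, since then $\psi(s)=|\rho|^{-\alpha k}\psi(\rho^ks)\to0$ as $k\to\infty$. Together with Example~\ref{ex:L2} this answers Rosenblatt's question.

\begin{corollary}\label{cor:L2}
Let $\E[\eps_0^2]<\infty$ and let $a\in\ell^2$ satisfy \eqref{eq:szego}. The best mean square predictor of $X_1$ given $\F_0$ equals the best linear predictor if and only if the noise is Gaussian or $z^{-\tau}\hat a(z)$ is outer for some $\tau\in\Z$.
\end{corollary}

For rational filters we can use the $L^1$-closure of the past whatever the tails of the noise are. Let $\Phi$ and $\Theta$ be real polynomials without common zeros, with $\Phi(0)=\Theta(0)=1$ and $\Phi\neq0$ on the unit circle. Let $X$ be the moving average with $\hat a=\Theta/\Phi$. It solves $\Phi(B)X_t=\Theta(B)\eps_t$, where $B$ is the backshift operator.

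\begin{theorem}\label{thm:arma}
Let the noise be integrable and not Gaussian. For the ARMA process $X$, the predictor $\E[X_1\mid\F_0]$ is an $L^1$-limit of linear combinations of $X_0,X_{-1},\dots$ if and only if $\Theta$ has no zeros in $\{|z|<1\}$ and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},topsep=2pt]
\item $\Phi$ has no zeros in $\{|z|<1\}$.
\item For some $\alpha$, $\rho$ and $d\ge1$, the noise is $(\alpha,\rho)$-semistable and $\Phi(z)=(1-z^d/\rho)\Phi_0(z)$, where the polynomial $\Phi_0$ has no zeros in $\{|z|<1\}$.
\end{enumerate}
\end{theorem}

Both theorems follow from a description of all moving averages that are martingale differences.

\begin{theorem}\label{thm:mds}
Suppose that (A)(1) holds and that the noise is not Gaussian. Let $0\ne c\in\ell^p$ and $W_t=\sum_jc_j\eps_{t-j}$. Then $\E[W_t\mid W_s,\ s<t]=0$ if and only if, up to a non-zero factor and a time shift, one of the following holds.
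\begin{enumerate}[label=\textup{(\roman*)},topsep=2pt]
\item $W_t=\eps_t$.
\item The noise is $(\alpha,\rho)$-semistable and $W_t=Z_t-\gamma Z_{t-d}$, with $Z$ and $\gamma$ as in \eqref{eq:Z} and \eqref{eq:Zpred}.
\end{enumerate}
\end{theorem}

\noindent For finite variance, Cheng's uniqueness theorem \cite{Che} yields (i) when $W$ is i.i.d. Theorem~\ref{thm:mds} shows that the martingale difference property is enough.

We turn to longer horizons. Say that $a$ has a \emph{geometric lead} if there are $d\ge1$, $\rho\ne0$ and $n_0\in\Z$ such that $a_{n-d}=\rho a_n$ for all $n\le n_0$, and $a_n\neq0$ for some $n\le n_0$. A causal kernel never has a geometric lead.

\begin{theorem}\label{thm:horizon}
Suppose that Assumption~(A) holds, that the noise is not Gaussian and that $a$ has no geometric lead. Let $h\ge1$ and $\tau=\inf\{j:a_j\ne0\}\ge-\infty$. The $h$-step predictor is linear if and only if
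\begin{equation}\label{eq:trunc}
 \sum_{j\ge\tau}a_{j+h}\eps_{-j}\in\cH_0 .
\end{equation}
For $\tau=-\infty$ this means that $X_h\in\cH_0$. For $\tau=0$ and $p=2$ it means that the inner factor of $\hat a$ divides the polynomial $a_0+a_1z+\dots+a_{h-1}z^{h-1}$ in $H^2$.
\end{theorem}

All these results rest on a statement about arbitrary families of linear forms. Let $(b^k)_k$ be a finite or countable family in $\ell^p$. Its $j$th \emph{column} is $\mathbf b_j=(b^k_j)_k$. We call $j$ \emph{isolated} if $\mathbf b_j\neq0$ and no non-zero column $\mathbf b_i$ with $i\neq j$ is a multiple of $\mathbf b_j$.

\begin{theorem}\label{thm:reg}
Suppose that (A)(1) holds and that the noise is not Gaussian. If $c\in\ell^p$ and
\[
 \E[I(c)\mid I(b^1),I(b^2),\dots]=0,
\]
then $c_j=0$ for every isolated index $j$.
\end{theorem}

\noindent For finitely many noise variables this is classical. One removes the ridge functions one at a time by taking differences, as in \cite[Section~1.5]{KLR}. That procedure does not terminate for infinitely many directions, which here may even accumulate at the direction of $\mathbf b_j$.

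\begin{remark}[Scope]
We do not treat vector-valued processes or noise without a mean. Outside Remark~\ref{rem:A}(ii) and Theorem~\ref{thm:arma}, linearity is understood as membership of $\cH_0$, which may be smaller than the $L^1$-closed span of the past. Kernels with a geometric lead are classified only for $h=1$. Section~\ref{sec:twostep} shows that new exceptions arise for $h=2$.
\end{remark}

\section{A study of three examples}\label{sec:ex}

In this section the noise is non-Gaussian and satisfies (A)(1).

\subsection{Backcasting fractional noise}

Let $p>1$, $0<D<1-1/p$ and $(1-z)^{-D}=\sum_{j\ge0}\pi_jz^j$, so that $\pi_j\sim j^{D-1}/\Gamma(D)$. The time reversal of the fractional noise $\sum_j\pi_j\eps_{t-j}$ has kernel $a_{-j}=\pi_j$, $j\ge0$. Here $\tau=-\infty$, and the polynomial decay rules out a geometric lead. Condition \eqref{eq:szego} holds, so $S^{-h}a$ is not in the $\ell^2$-closed span of $\{S^ka:k\ge0\}$, and therefore not in $V(a)$. By Theorem~\ref{thm:horizon} the best backcast is non-linear at every horizon. This includes stable noise, in contrast with the AR(1) case.

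\subsection{Interpolation of linear random fields}\label{sec:field}

Theorem~\ref{thm:reg} does not use the order of the index set. It therefore applies to a field $X_t=\sum_{j\in\Z^n}a_j\eps_{t-j}$ with $0\neq a\in\ell^p(\Z^n)$. Exclude white noise and first order autoregressions along a lattice vector, that is, kernels which are geometric on a half-line $\{j+kw:k\ge0\}$ and zero elsewhere. For every other kernel, $\E[X_0\mid X_t,\ t\ne0]$ is a linear form in the noise with coefficients in $\ell^p$ only if it equals $X_0$. The proof is in Section~\ref{sec:exproofs}.

\subsection{A predictor that is linear at horizon two but not at horizon one}\label{sec:twostep}

Let $\psi(s)=-|s|^{\alpha_1}-|s|^{\alpha_2}$ with $1<\alpha_1<\alpha_2\le2$. Choose $\rho>0$ so small that the numbers $\gamma_i=\rho^{\alpha_i-1}$ satisfy $\gamma_1+\gamma_2<1$. With $Z$ as in \eqref{eq:Z} and $d=1$, put
\[
 X_t=Z_t-(\gamma_1+\gamma_2)Z_{t-1}.
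\]
Up to a factor and a time shift, this is an ARMA(1,1) process with $\Phi(z)=1-z/\rho$. The noise is not semistable, so the one-step predictor is non-linear by Theorem~\ref{thm:arma}. Nevertheless, we show in Section~\ref{sec:exproofs} that
\begin{equation}\label{eq:twostep}
 \E[X_2\mid\F_0]=-\gamma_1\gamma_2\sum_{k\ge0}(\gamma_1+\gamma_2)^kX_{-k}.
\end{equation}

\appendix
\section{Proofs}\label{sec:proofs}

Condition (A)(1) is in force throughout, and $C$ denotes positive constants whose values may vary. Let $T\in(0,\infty]$ be the first positive zero of $\phi$. On $(-T,T)$ let $\psi$ be the continuous logarithm of $\phi$ with $\psi(0)=0$, and put
\[
 f=\psi'=\phi'/\phi .
\]
The function $f$ is continuous and $f(0)=0$. Since the noise is not degenerate, neither $f$ nor $\operatorname{Re}\psi$ vanishes identically near $0$. We use Marcinkiewicz's theorem in the following local form \cite[Sections~7.1 and~7.3]{Luk}:
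\begin{equation}\label{eq:marc}
 \text{if $f$ is a polynomial near $0$, then the noise is Gaussian.}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:reg}}

There are three steps. We first express the regression through the joint characteristic function. We then study sums of ridge functions in the plane. The last step isolates a single term.

\subsubsection{Linear forms and their joint characteristic function}

\begin{lemma}\label{lem:norms}
For finitely supported $c$ we have $C^{-1}\|c\|_2\le\E|I(c)|\le C\|c\|_p$. If $\Prob(|\eps_0|>x)\ge\kappa x^{-p}$ for some $\kappa>0$ and all $x\ge1$, then also $\E|I(c)|\ge C^{-1}\|c\|_p$. The map $I$ and these bounds extend to $\ell^p$ by continuity.
\end{lemma}

\begin{proof}
Assume $\|c\|_p=1$ and put $\xi_j=c_j\eps_{-j}$. Split $\xi_j$ according to whether $|\xi_j|\le1$, and centre both parts. By (A)(1),
\[
 \E|I(c)|\le\Big(\sum_j\E[\xi_j^2;|\xi_j|\le1]\Big)^{1/2}+2\sum_j\E[|\xi_j|;|\xi_j|>1]\le K^{1/2}+2K .
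\]
The Marcinkiewicz--Zygmund inequality gives $\E|I(c)|\ge C^{-1}\E[(\sum_j\xi_j^2)^{1/2}]$. By Jensen's inequality the last expectation is at least $\|c\|_2\,\E|\eps_0|$. Under the lower tail bound it is also at least $\Prob(\max_j|\xi_j|>1)\ge1-\e^{-\kappa}$.
\end{proof}

Fix $\eta\in(0,T)$ with $|\phi|\ge1/2$ on $[-\eta,\eta]$. Since the noise is centred, (A)(1) gives $|\phi'(s)|=|\E[\eps_0(\e^{\ii s\eps_0}-1)]|\le2K|s|^{p-1}$. Hence
\begin{equation}\label{eq:fbound}
 |f(s)|\le4K|s|^{p-1},\qquad|\psi(s)|\le4K|s|^p,\qquad 0<|s|\le\eta .
\end{equation}

\begin{lemma}\label{lem:cf}
If $c,v\in\ell^p$ and $\|v\|_\infty<T$, then
\[
 \ii\,\E\big[I(c)\e^{\ii I(v)}\big]=\exp\Big(\sum_j\psi(v_j)\Big)\sum_jc_jf(v_j),
\]
and both series converge absolutely.
\end{lemma}

\begin{proof}
Absolute convergence follows from \eqref{eq:fbound} and H\"older's inequality. For finitely supported sequences the identity follows from independence. In general, truncate $c$ and $v$ to $|j|\le N$ and let $N\to\infty$. The left side converges because both truncated linear forms converge in $L^1$.
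\end{proof}

Let $V$ be the closed span of the family $(b^k)$ in $\ell^p$. For $v\in V$ the variable $I(v)$ is measurable with respect to the forms $I(b^k)$. The hypothesis of Theorem~\ref{thm:reg} therefore implies
\begin{equation}\label{eq:identity}
 \sum_jc_jf(v_j)=0\qquad\text{for all }v\in V\text{ with }\|v\|_\infty<T .
\end{equation}

\subsubsection{Sums of ridge functions}

Two elements of $V$ suffice to distinguish one column from countably many others.

\begin{lemma}\label{lem:two}
Let $\mathbf b_i\ne0$, and let $J$ be a set of indices whose columns are not multiples of $\mathbf b_i$. There are $x,y\in V$ with $x_i=1$, $y_i=0$ and $y_j\neq0$ for all $j\in J$.
\end{lemma}

\begin{proof}
Take for $x$ a suitable multiple of some $b^k$, and put $V_0=\{y\in V:y_i=0\}$. Suppose that the $j$th coordinate vanishes on $V_0$. Since $b^k-b^k_ix\in V_0$ for all $k$, we get $\mathbf b_j=x_j\mathbf b_i$, so $j\notin J$. Thus $\{y\in V_0:y_j=0\}$ is a proper closed subspace of the Banach space $V_0$ for each $j\in J$. By Baire's theorem these subspaces do not cover $V_0$.
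\end{proof}

The next lemma is a local form of the description of the null space of the dual Radon transform. The use of circular harmonics and Abel inversion goes back to Cormack \cite{Cor}.

\begin{lemma}\label{lem:ridge}
Let $R_j:[-\delta,\delta]\to\mathbb C$ be continuous with $\sum_j\|R_j\|_\infty<\infty$, and let $\theta_j\in\R$. Suppose that
\begin{equation}\label{eq:ridge}
 \sum_jR_j(s\cos\theta_j+t\sin\theta_j)=0\qquad\text{for }s^2+t^2<\delta^2 .
\end{equation}
Then, for every trigonometric polynomial $q$, the function
\[
 s\mapsto\sum_j\big[q(\theta_j)R_j(s)+q(\theta_j+\pi)R_j(-s)\big]
\]
is a polynomial on $(-\delta,\delta)$.
\end{lemma}

\begin{proof}
By linearity we may take $q(\theta)=\e^{\pm\ii n\theta}$ with $n\ge0$. Put $H=\sum_j\e^{\pm\ii n\theta_j}R_j$. We show that $H(s)+(-1)^nH(-s)$ is a polynomial of degree less than $n$ (zero if $n=0$).

Convolve \eqref{eq:ridge} with a smooth, rotation invariant probability density supported in the disc of radius $\nu<\delta$. All its one-dimensional marginals equal one smooth density $\chi$. Hence \eqref{eq:ridge} holds on the disc of radius $\delta-\nu$ with $R_j*\chi$ in place of $R_j$, and this series can be differentiated termwise any number of times. Apply $(\partial_s\pm\ii\partial_t)^n$ and integrate over the circle of radius $r<\delta-\nu$. This gives
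\[
 \int_0^{2\pi}(H*\chi)^{(n)}(r\cos\omega)\dd\omega=0 .
\]
In terms of $A(s)=(H*\chi)^{(n)}(s)+(H*\chi)^{(n)}(-s)$, it reads $\int_0^rA(s)(r^2-s^2)^{-1/2}\dd s=0$. For $u<\delta-\nu$, multiply by $r(u^2-r^2)^{-1/2}$ and integrate over $r\in(0,u)$. Since
\[
 \int_s^u\frac{r\dd r}{\sqrt{(u^2-r^2)(r^2-s^2)}}=\frac\pi2,
\]
we obtain $\int_0^uA(s)\dd s=0$ for all such $u$. So the even function $A$ vanishes.

Now $A$ is the $n$th derivative of $(H*\chi)(s)+(-1)^n(H*\chi)(-s)$. This function is therefore a polynomial of degree less than $n$ on $(-\delta+\nu,\delta-\nu)$. As $\nu\to0$ it converges locally uniformly to $H(s)+(-1)^nH(-s)$, which proves the claim.
\end{proof}

\subsubsection{Isolating one term}

Suppose that $i$ is isolated and $c_i\neq0$. We may assume $c_i=1$. Let $J$ be the set of $j\ne i$ with $\mathbf b_j\ne0$, and choose $x,y$ by Lemma~\ref{lem:two}. For $j\in J\cup\{i\}$ write
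\[
 (x_j,y_j)=r_j(\cos\theta_j,\sin\theta_j),\qquad r_j>0 .
\]
Then $r_i=1$, $\theta_i=0$, and $\sin\theta_j\ne0$ for $j\in J$. All other coordinates of $x$ and $y$ vanish. Since $(r_j)$ is $p$-summable, H\"older's inequality gives
\begin{equation}\label{eq:weights}
 \sum_{j\in J}|c_j|\,r_j^{p-1}<\infty .
\end{equation}
Put $\delta=\eta/\max_jr_j\le\eta$ and $R_j(s)=c_jf(r_js)$. By \eqref{eq:fbound}, \eqref{eq:weights} and \eqref{eq:identity} with $v=sx+ty$, these functions satisfy the hypotheses of Lemma~\ref{lem:ridge}.

The set $J_1=\{j\in J:r_j>1\}$ is finite. Let $J_0=J\setminus J_1$, and for $N\ge1$ define
\begin{equation}\label{eq:q}
 q_N(\theta)=\Big(\frac{1+\cos\theta}{2}\Big)^N\prod_{j\in J_1}\frac{\sin(\theta_j-\theta)}{\sin\theta_j}.
\end{equation}
Then $q_N(0)=1$, $q_N(\pi)=0$, and $q_N(\theta_j)=q_N(\theta_j+\pi)=0$ for $j\in J_1$. The functions $q_N$ are uniformly bounded and tend to zero outside $2\pi\Z$. By \eqref{eq:weights} and dominated convergence, we can fix $q=q_N$ such that
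\[
 \lambda:=\sum_{j\in J_0}\big(|q(\theta_j)|+|q(\theta_j+\pi)|\big)|c_j|\,r_j^{p-1}<1 .
\]

Let $\mathcal B$ be the normed space of functions $g:(-\delta,\delta)\to\mathbb C$ with $g(0)=0$ and $\|g\|=\sup_{s\neq0}|s|^{1-p}|g(s)|<\infty$. It contains $f$ by \eqref{eq:fbound}. Since $r_j\le1$ on $J_0$, the formula
\[
 (\cK g)(s)=\sum_{j\in J_0}c_j\big[q(\theta_j)g(r_js)+q(\theta_j+\pi)g(-r_js)\big]
\]
defines an operator on $\mathcal B$ of norm at most $\lambda$. Lemma~\ref{lem:ridge} says that $P=f+\cK f$ is a polynomial, and clearly $P(0)=0$.

As $p\le2$, each monomial $s^n$ with $n\ge1$ belongs to $\mathcal B$. It is an eigenvector of $\cK$, and its eigenvalue has modulus at most $\lambda<1$. Hence there is a polynomial $Q\in\mathcal B$ with $Q+\cK Q=P$. Then $\|f-Q\|=\|\cK(f-Q)\|\le\lambda\|f-Q\|$, so $f=Q$ on $(-\delta,\delta)$. By \eqref{eq:marc} the noise is Gaussian, a contradiction. \qed

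\subsection{Proof of Theorem~\ref{thm:mds}}\label{sec:mds}

For a sequence $c$ write $\mathbf c_j=(c_j,c_{j-1},c_{j-2},\dots)$. These are the columns of the family $(S^kc)_{k\ge0}$. By definition, $c$ has a geometric lead if and only if two of its non-zero columns are proportional.

\begin{lemma}\label{lem:lead}
If $c\in\ell^p$ has a geometric lead, then all its columns are non-zero. Moreover, there are $d\ge1$, $0<|\rho|<1$ and $n_0\in\Z$ with the following properties. We have $c_{n-d}=\rho c_n$ for $n\le n_0$. For $i<j$, the columns $\mathbf c_i$ and $\mathbf c_j$ are proportional if and only if $j\le n_0$ and $d$ divides $j-i$.
\end{lemma}

\begin{proof}
Let $\mathbf c_{j-m}=\sigma\mathbf c_j\neq0$ with $m\ge1$. Then $c_{n-km}=\sigma^kc_n$ for $n\le j$ and $k\ge0$. Hence all columns are non-zero and $0<|\sigma|<1$. The sequence $(c_n)_{n\le j}$ extends uniquely to a sequence $w$ on $\Z$ with $S^mw=\sigma w$.

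Suppose that $w'$ arises in the same way from $(j',m',\sigma')$. Then $w-w'$ vanishes on a left half-line and is annihilated by $(S^m-\sigma)(S^{m'}-\sigma')$. Since $\sigma\sigma'\ne0$, this recursion determines each term from the preceding ones. So $w=w'$.

The integers $m$ for which $S^mw$ is a multiple of $w$ form a group $d\Z$ with $d\ge1$. Write $S^dw=\rho w$. As $\sigma$ is a positive power of $\rho$, we have $0<|\rho|<1$. Thus $w$ is unbounded, and there is a largest $n_0$ such that $c_n=w_n$ for all $n\le n_0$. Every proportional pair of columns produces this same $w$, which gives the ``only if'' part. The ``if'' part follows from $S^dw=\rho w$.
\end{proof}

Given $d$ and $\rho$, let $g$ be the kernel of the process $Z$ in \eqref{eq:Z}. Thus $g_{-kd}=\rho^k$ for $k\ge0$, and $g_j=0$ otherwise. For $|s|<T$ put
\begin{equation}\label{eq:G}
 G(s)=\sum_{k\ge0}\rho^kf(\rho^ks),\qquad\text{so that}\qquad f(s)=G(s)-\rho G(\rho s).
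\end{equation}
Lemma~\ref{lem:cf} with $v=sg$ shows that $\E[\e^{\ii sZ_0}]\neq0$ and
\begin{equation}\label{eq:ZG}
 \ii\,\E\big[Z_{kd}\,\e^{\ii sZ_0}\big]=\E\big[\e^{\ii sZ_0}\big]\,G(\rho^ks),\qquad k\ge0,\quad|s|<T .
\end{equation}

\subsubsection{Sufficiency}

Case (i) is clear. For $(\alpha,\rho)$-semistable noise we have $T=\infty$ and $f(\rho s)=\gamma f(s)$. Hence $G(\rho s)=\gamma G(s)$. By \eqref{eq:ZG} and uniqueness of Fourier transforms, $\E[Z_d-\gamma Z_0\mid Z_0]=0$. The $\sigma$-field $\sigma(Z_t:t<d)$ is generated by $Z_0$ together with $Z_1,\dots,Z_{d-1}$ and $(\eps_t)_{t<0}$. The latter variables are jointly independent of $(Z_0,Z_d)$. This proves \eqref{eq:Zpred}, and so $Z_t-\gamma Z_{t-d}$ is a martingale difference sequence.

\subsubsection{Necessity: the kernel}

We apply Theorem~\ref{thm:reg} to $\E[W_0\mid W_{-1},W_{-2},\dots]=0$. The family is $b^k=S^kc$, $k\ge1$, and its columns are $\mathbf b_j=\mathbf c_{j-1}$.

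Suppose first that $c$ has no geometric lead. If $c_n\ne0$, then every $j>n$ is isolated, so $c_j=0$. Hence $c$ has a single non-zero entry, which is case (i).

Now let $c$ have a geometric lead, and shift time so that $n_0=-1$ in Lemma~\ref{lem:lead}. Every $j\ge1$ is isolated, and $\mathbf c_{-d}$ is not proportional to $\mathbf c_0$. Therefore
\begin{equation}\label{eq:c}
 c_j=0\quad(j\ge1),\qquad c_{n-d}=\rho c_n\quad(n\le-1),\qquad c_{-d}\neq\rho c_0 .
\end{equation}
Each $v\in V$ satisfies $v_{j-d}=\rho v_j$ for $j\le0$. Grouping the terms of \eqref{eq:identity} by residues modulo $d$ gives
\begin{equation}\label{eq:classes}
 \sum_{l=1-d}^{0}F_l(v_l)=0,\qquad v\in V,\quad\|v\|_\infty<T,
\end{equation}
where $F_l=c_lG$ for $l<0$ and $F_0(s)=c_0f(s)+c_{-d}G(\rho s)$.

Fix $i$ with $-d<i<0$. The columns $\mathbf b_{1-d},\dots,\mathbf b_0$ are non-zero and pairwise non-proportional. Apply Lemma~\ref{lem:two} with $J=\{1-d,\dots,0\}\setminus\{i\}$, and let $(r_l,\theta_l)$ be the polar coordinates of $(x_l,y_l)$. By \eqref{eq:classes}, the functions $R_l(s)=F_l(r_ls)$ satisfy \eqref{eq:ridge} for a small $\delta$. Use Lemma~\ref{lem:ridge} with $q$ given by \eqref{eq:q}, where $N=1$ and the product runs over all of $J$. It shows that $F_i=c_iG$ is a polynomial near $0$. If $c_i\ne0$, then $f$ is a polynomial near $0$ by \eqref{eq:G}, and the noise is Gaussian by \eqref{eq:marc}. Hence $c_i=0$.

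In view of \eqref{eq:c} we have shown that
\[
 W_t=c_0\eps_t+c_{-d}Z_{t+d}=(c_{-d}-\rho c_0)Z_{t+d}+c_0Z_t .
\]
After dividing by $c_{-d}-\rho c_0$, we may write $W_t=Z_{t+d}-\gamma Z_t$ for some $\gamma\in\R$.

\subsubsection{Necessity: the noise}

With this normalization $F_0(s)=G(\rho s)-\gamma G(s)$, and the other $F_l$ vanish. Since $\mathbf b_0\neq0$, \eqref{eq:classes} gives $F_0=0$ near $0$. By \eqref{eq:G},
\begin{equation}\label{eq:scaling}
 f(\rho s)=\gamma f(s)
\end{equation}
near $0$. The function $f$ is not identically zero near $0$, so $\gamma\neq0$. Moreover $\gamma^kf(s)=f(\rho^ks)\to0$, so $|\gamma|<1$.

It follows that $Z_0=\sum_{k\ge0}\gamma^kW_{-(k+1)d}$ in $L^1$. Hence $\E[W_0\mid Z_0]=0$, and \eqref{eq:ZG} gives $F_0=0$ on all of $(-T,T)$. So \eqref{eq:scaling} holds on $(-T,T)$, and by integration
\[
 \psi(\rho s)=\rho\gamma\,\psi(s),\qquad|s|<T .
\]
If $T$ were finite, this would keep $\psi(s)$ bounded as $s\uparrow T$, contradicting $\phi(T)=0$. Thus $T=\infty$. Since $\operatorname{Re}\psi$ is non-positive and not identically zero, $\rho\gamma>0$. Write $\rho\gamma=|\rho|^\alpha$. Then $|\gamma|<1$ means that $\alpha>1$.

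It remains to exclude $\alpha\ge2$. In that case the scaling relation gives $\psi(s)=O(s^2)$ at $0$, so the variance $\sigma^2>0$ is finite by Fatou's lemma. For $s\neq0$ we get, as $k\to\infty$,
\[
 \psi(s)=|\rho|^{-\alpha k}\psi(\rho^ks)\sim-\tfrac12\sigma^2s^2|\rho|^{(2-\alpha)k}.
\]
This forces $\alpha=2$ and Gaussian noise, which is excluded. So we are in case (ii). \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\delta_0$ denote the unit impulse and $*$ the convolution on $\Z$. The kernels in Theorem~\ref{thm:mds} are the non-zero multiples of
\begin{equation}\label{eq:kernels}
 S^\tau\delta_0\qquad\text{and}\qquad S^\tau(1-\gamma S^d)g,\qquad\tau\in\Z,
\end{equation}
where $g=(1-\rho S^{-d})^{-1}\delta_0$ and the second type requires $(\alpha,\rho)$-semistable noise. Since $|\gamma|<1$, all of them have a convolution inverse in $\ell^1$.

\begin{lemma}\label{lem:factor}
Let Assumption~(A) hold with non-Gaussian noise. Suppose that $X_0-\E[X_0\mid\F_{-1}]=I(c)$ with $0\ne c\in\ell^p$. Then $c$ is a multiple of a kernel in \eqref{eq:kernels}, and $a=b*c$ for some $b\in\ell^p$ supported on the non-negative integers.
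\end{lemma}

\begin{proof}
By stationarity, $W_t=X_t-\E[X_t\mid\F_{t-1}]$ is the moving average with kernel $c$. It is a martingale difference sequence for $(\F_t)$, and hence for its own filtration. Theorem~\ref{thm:mds} gives the first claim.

As $c$ is invertible in $\ell^1$, we have $a=b*c$ with $b\in\ell^p$. Thus $X_0=\sum_{k\in\Z}b_kW_{-k}$, with convergence in $L^1$ by Young's inequality and Lemma~\ref{lem:norms}. Conditioning on $\F_0$ gives $X_0=\sum_{k\ge0}b_kW_{-k}$. Since $I$ is injective and $c$ is invertible, $b_k=0$ for $k<0$.
\end{proof}

The operator $1-\rho S^{-d}$ is invertible on $\ell^p$ and commutes with $S$. So $(X_t-\rho X_{t+d})$ is minimum phase if and only if $V(a)=V(S^\tau g)$ for some $\tau$. Also $V(g)=V((1-\gamma S^d)g)$, because $|\gamma|<1$. Hence (ii) or (iii) holds if and only if
\begin{equation}\label{eq:same}
 V(a)=V(c)\qquad\text{for a kernel $c$ from Theorem~\ref{thm:mds}.}
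\end{equation}

Suppose that the predictor is linear and that (i) fails. Then $X_0-\E[X_0\mid\F_{-1}]=I(c)$ with $c\neq0$ and $a-c\in V(Sa)$. In particular $c\in V(a)$. Lemma~\ref{lem:factor} gives $a\in V(c)$, so \eqref{eq:same} holds.

Conversely, the predictor is trivially linear in case (i). Under \eqref{eq:same}, the process $X$ and the martingale difference sequence with kernel $c$ generate the same filtration. The space $\R c+V(Sc)$ is closed and hence equals $V(c)$. So $a=\kappa c+v$ with $\kappa\in\R$ and $v\in V(Sc)=V(Sa)$. Then $\E[X_0\mid\F_{-1}]=I(v)$, and the predictor is linear. \qed

\subsection{Proof of Theorem~\ref{thm:arma}}

Here Assumption~(A) holds with $p=1$. Let $\vartheta$ be the coefficient sequence of $\Theta$ and $m=\deg\Theta$. Then $\Phi(S)a=\vartheta$.

\subsubsection{Necessity}

By hypothesis and stationarity, $W_0=X_0-\E[X_0\mid\F_{-1}]$ is the $L^1$-limit of variables $I(c^n)$ with $c^n\in a+\operatorname{span}\{S^ka:k\ge1\}$. By Lemma~\ref{lem:norms}, $c^n$ converges in $\ell^2$ to some $c$. For a finite set $F\subset\Z$ it follows that
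\begin{equation}\label{eq:local}
 \E[W_0\mid\eps_{-j},\ j\in F]=I(c\mathbf 1_F).
\end{equation}
We first show that $0\ne c\in\ell^1$.

Take $b^k=S^k\vartheta$ for $1\le k\le N$, and $F=\{1,\dots,N+m\}$. The variables $I(b^k)=\Phi(B)X_{-k}$ are $\F_{-1}$-measurable and depend only on $\eps_{-j}$, $j\in F$. By \eqref{eq:local},
\[
 \E[I(c\mathbf 1_F)\mid I(b^1),\dots,I(b^N)]=0 .
\]
The $j$th column is $(\vartheta_{j-k})_{1\le k\le N}$. It vanishes for $j\le0$. For $1\le j\le N$ its last non-zero entry is at $k=j$. For $j>N$ it vanishes at all $k\le N-m$. Hence each $j\in\{1,\dots,N-m\}$ is isolated. As $N$ is arbitrary, Theorem~\ref{thm:reg} gives $c_j=0$ for all $j\ge1$.

Next, $\Phi(S)c^n$ vanishes at negative indices and equals $1$ at index $0$. The same is true of $\Phi(S)c$. Thus $c\neq0$, and $(c_{-j})_{j\ge1}$ solves a linear recursion with constant coefficients. Such a solution which tends to zero decays exponentially. Hence $c\in\ell^1$, and letting $F\uparrow\Z$ in \eqref{eq:local} gives $W_0=I(c)$.

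Lemma~\ref{lem:factor} now applies with $p=1$. It gives $\hat a=\hat b\hat c$ on the unit circle, where $\hat b(z)=\sum_{k\ge0}b_kz^k$ has summable coefficients. Up to a constant and a power of $z$, the function $\hat c$ is either $1$ or, for $(\alpha,\rho)$-semistable noise, $(1-\gamma z^d)/(z^d-\rho)$.

The sequence $c$ lies in the $\ell^2$-closed span of $\{S^ka:k\ge0\}$. Convolving with the inverse of $c$ shows that $\delta_0$ lies in the $\ell^2$-closed span of $\{S^kb:k\ge0\}$. Evaluation at a point of the open unit disc is continuous on $H^2$, so $\hat b$ has no zeros in that disc. After clearing denominators, the identity $\Theta/\Phi=\hat b\hat c$ extends to the disc by the maximum principle. Therefore $\Theta/\Phi$ and $\hat c$ have the same zeros and poles in the disc, with multiplicities. Since $\Phi$ and $\Theta$ are coprime and do not vanish at $0$, this is the assertion.

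\subsubsection{Sufficiency}

In case (i) put $Y_t=\eps_t$ and $\Phi_0=\Phi$. In case (ii) put $Y_t=-\rho Z_{t+d}$, so that $(1-B^d/\rho)Y_t=\eps_t$. In both cases
\begin{equation}\label{eq:XY}
 \Phi_0(B)X_t=\Theta(B)Y_t,\qquad X_t=Y_t+\sum_{k\ge1}\pi_kY_{t-k},
\end{equation}
with $(\pi_k)$ summable. Let $\cL$ be the closed span of $\{X_t:t\le0\}$ in complex $L^1$. The operator $B$ is an isometry on the integrable functions of the noise, and $B\cL\subseteq\cL$.

Let $\xi$ be a linear form in the noise with summable complex coefficients, and let $|\zeta|\le1$. We claim that $(1-\zeta B)\xi\in\cL$ implies $\xi\in\cL$. Indeed, $\xi-M_n\xi\in\cL$ for the contractions $M_n=n^{-1}\sum_{k=1}^n\zeta^kB^k$. Approximating $\eps_t$ in $L^1$ by bounded centred functions of $\eps_t$ and computing variances shows that $M_n\eps_t\to0$ in $L^1$. Hence $M_n\xi\to0$, and the claim follows.

Now $\Theta(z)=\prod_l(1-\zeta_lz)$ with $|\zeta_l|\le1$, and $\Theta(B)Y_0\in\cL$ by \eqref{eq:XY}. Removing one factor at a time gives $Y_0\in\cL$, and so $Y_t\in\cL$ for all $t\le0$. In particular $\F_0=\sigma(Y_t:t\le0)$. Therefore $\E[Y_1\mid\F_0]$ equals $0$ in case (i), and it equals $\gamma Y_{1-d}$ in case (ii) by \eqref{eq:Zpred}. By \eqref{eq:XY}, $\E[X_1\mid\F_0]\in\cL$. Taking real parts gives an approximation by real linear combinations. \qed

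\subsection{Proof of Theorem~\ref{thm:horizon}}

The non-zero columns of the family $(S^ka)_{k\ge0}$ are those with index $j\ge\tau$. All of these indices are isolated, since $a$ has no geometric lead.

Suppose that $\E[X_h\mid\F_0]=I(v)$ with $v\in V(a)$. Theorem~\ref{thm:reg}, applied to $c=S^{-h}a-v$, gives $v_j=a_{j+h}$ for $j\ge\tau$. Every element of $V(a)$ vanishes at the indices $j<\tau$. This proves \eqref{eq:trunc}. Conversely, the sum in \eqref{eq:trunc} differs from $X_h$ by $\sum_{j<\tau}a_{j+h}\eps_{-j}$, which is centred and independent of $\F_0$. If \eqref{eq:trunc} holds, that sum is therefore the predictor.

Finally let $\tau=0$ and $p=2$. Let $U$ be the inner factor of $\hat a$, and put $P(z)=a_0+\dots+a_{h-1}z^{h-1}$. By Example~\ref{ex:L2}, condition \eqref{eq:trunc} means that $\hat a-P\in z^hUH^2$. Since $\hat a\in UH^2$, this implies $P\in UH^2$. Conversely, if $P\in UH^2$, then $\hat a-P=UF$ with $F\in H^2$. As $a_0\neq0$, we have $U(0)\ne0$, so $F$ vanishes to order at least $h$ at the origin. \qed

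\subsection{Proof of the statements in Section~\ref{sec:ex}}\label{sec:exproofs}

In Section~\ref{sec:field} the columns of the family $(X_t)_{t\neq0}$ are $\mathbf b_j=(a_{j+t})_{t\neq0}$. They are all non-zero, since $a$ has at least two non-zero entries. Suppose that two of them are proportional. We may then write $\mathbf b_{j+w}=\sigma\mathbf b_j$ with $w\neq0$ and $0<|\sigma|\le1$. This means that $a_{l+w}=\sigma a_l$ for all $l\neq j$. If $l$ is not of the form $j+kw$ with $k\ge1$, then $|a_{l-kw}|\ge|a_l|$ for all $k\ge1$, so $a_l=0$. On the remaining half-line the kernel is geometric, which was excluded. Hence every index is isolated, and Theorem~\ref{thm:reg} shows that an interpolation error of the form $I(c)$ is zero.

In Section~\ref{sec:twostep} we have $Z_0=\sum_{k\ge0}(\gamma_1+\gamma_2)^kX_{-k}$. Thus $\F_0$ is generated by $Z_0$ and $(\eps_t)_{t<0}$, and $\E[X_2\mid\F_0]=\E[X_2\mid Z_0]$. The function $G$ in \eqref{eq:G} is a linear combination of the functions $\operatorname{sign}(s)|s|^{\alpha_i-1}$, $i=1,2$. Hence
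\[
 G(\rho^2s)-(\gamma_1+\gamma_2)G(\rho s)+\gamma_1\gamma_2G(s)=0,\qquad s\in\R .
\]
By \eqref{eq:ZG}, $\E[X_2+\gamma_1\gamma_2Z_0\mid Z_0]=0$, which is \eqref{eq:twostep}. \qed

\end{document}
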